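\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathbb E}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Arithmetic progressions and ergodic measures]{Arithmetic progressions and the number of ergodic measures of a minimal system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B05; 37A25; 37B10; 11B25}

\begin{abstract}
It is shown that a minimal $0$--$1$ subshift in which a single word fails to occur along arithmetic progressions is uniquely ergodic, and codes a pro-nilsystem by a set with null boundary. Without minimality, the same holds for the support of every ergodic measure. More generally, a minimal system in which no $K+1$ points are independent along arithmetic progressions has at most $K$ ergodic measures. We also give an exact formula for the sequence entropy of a minimal system, and use it to settle a question of Huang, Lian, Shao and Ye on bounded minimal systems.
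\end{abstract}

\maketitle

\section{Introduction and summary of the results}

We begin with the known criteria for having finitely many ergodic measures, and then state our results.

\subsection{The background}\
\medskip

A {\em system} $(X,T)$ is a compact metric space with a homeomorphism. When does a minimal system have only finitely many ergodic measures? Two kinds of answers are known.

The first counts consecutive blocks. Boshernitzan \cite{Bo} proved finiteness for minimal subshifts of linear complexity, and Cyr and Kra \cite{CK} showed that this fails as soon as superlinear growth is allowed.

The second looks at all finite patterns of times. Let $h_\infty(X,T)$ be the supremum of the topological sequence entropies of $(X,T)$. The system is {\em null} if $h_\infty=0$ and {\em bounded} if $h_\infty<\infty$. Huang, Lian, Shao and Ye \cite{HLSY}, building on \cite{MS,FGJO}, proved that a bounded minimal system is an almost finite to one extension of its maximal equicontinuous factor $X_{eq}$ and has finitely many ergodic measures. Liu, Xu and Zhang \cite{LXZ} showed that almost every fibre over $X_{eq}$ consists of IT-tuples, which gives the bound $e^{h_\infty}$ for the number of ergodic measures. Qiu and Yu \cite{QY} obtained the corresponding bound when only independence along finite IP-sets is excluded. There $X_{eq}$ is replaced by the maximal pro-nilfactor.

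We show that it is enough to look at arithmetic progressions. The progression $\{d,2d,\ldots,(2^r-1)d\}$ is a finite IP-set, so the hypotheses of \cite{QY}, and boundedness, each imply ours. We consider only $\Z$-actions.

\subsection{Sequences with a missing word}\
\medskip

Let $\Sigma$ be a finite alphabet and $X\subseteq\Sigma^\Z$ a subshift. A word $w_0\ldots w_{n-1}$ {\em occurs arithmetically} in $X$ if there are $x\in X$ and $d\ge1$ with $x_{id}=w_i$ for $0\le i<n$. The number of such words is the arithmetical complexity of Avgustinovich, Fon-Der-Flaass and Frid \cite{AFF}. For automatic sequences it was analysed by Konieczny and M\"ullner \cite{KM}.

Let $(Z,T)$ be a pro-nilsystem with Haar measure $m$ (see Section \ref{sec-pre}). Let $F_a$, $a\in\Sigma$, be closed sets covering $Z$ with $m(F_a\cap F_b)=0$ for $a\ne b$. A point whose orbit avoids all these intersections has a unique itinerary in $\Sigma^\Z$. We call the closure of the set of these itineraries a {\em regular coding} of $Z$.

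\medskip
\noindent{\bf Theorem A}: {\it Let $X\subseteq\Sigma^\Z$ be a subshift and $n\ge3$. Suppose that for any two distinct letters $a,b$, some word in $\{a,b\}^n$ does not occur arithmetically in $X$. Then the support of every ergodic measure of $X$ is minimal and uniquely ergodic, and it is a regular coding of a pro-nilsystem of order $n-2$.

In particular, a minimal $0$--$1$ subshift is either uniquely ergodic or contains every finite $0$--$1$ word along an arithmetic progression.}
\medskip

Theorem A does not assume minimality, so it applies to arbitrary sets of integers. Szemer\'edi's theorem provides the words $11\ldots1$ in a dense set. The next result describes when all other words appear too.

\medskip
\noindent{\bf Corollary B}: {\it Let $A\subseteq\Z$ have positive upper Banach density. Then at least one of the following holds.
\begin{enumerate}
\item For every $0$--$1$ word $w_0\ldots w_{n-1}$ there are $t\in\Z$ and $d\ge1$ with $1_A(t+id)=w_i$ for $0\le i<n$.
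\item There is a non-zero regular coding of a pro-nilsystem of finite order, all of whose words occur in $1_A$ as consecutive blocks.
\end{enumerate}
In particular, (1) holds whenever $A$ is not piecewise syndetic.}

\subsection{A general criterion}\
\medskip

For a minimal system and $s\in\N\cup\{\infty\}$, let $\pi_s:X\to X_s$ be the map to the maximal pro-nilfactor of order $s$, and let $m_s$ be the Haar measure of $X_s$. Thus $X_1=X_{eq}$. Our criterion rests on a multiple recurrence theorem for different open sets.

\medskip
\noindent{\bf Theorem C}: {\it Let $(X,T)$ be minimal, let $n\ge3$, and let $U_0,\ldots,U_{n-1}\subseteq X$ be open sets such that
$$m_{n-2}\Big(\bigcap_{i=0}^{n-1}\pi_{n-2}(U_i)\Big)>0.$$
Then $U_0\cap T^{-d}U_1\cap\cdots\cap T^{-(n-1)d}U_{n-1}\neq\emptyset$ for some $d\ge1$.}
\medskip

The order $n-2$ cannot be lowered, and ``positive measure'' cannot be replaced by ``non-empty'' (Remark \ref{sharp}). When the images have a common interior point, Theorem C is essentially contained in the saturation theorem of Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY}. The new case is that of a nowhere dense intersection. This is the case needed to count invariant measures.

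Call $(x_1,\ldots,x_k)\in X^k$ an {\em $AP_n$-tuple} if for all open sets $U_a\ni x_a$ and every word $w\in\{1,\ldots,k\}^n$ there is $d\ge1$ with $\bigcap_{i=0}^{n-1}T^{-id}U_{w_i}\ne\emptyset$. Call it an {\em $AP$-tuple} if this holds for every $n$. By concatenating all words of a given length, one sees that this is the same as having arbitrarily long arithmetic progressions as independence sets, a notion studied by Cai and Shao \cite{CS}.

\medskip
\noindent{\bf Theorem D}: {\it Let $(X,T)$ be a minimal system with no $AP$-tuple consisting of $K+1$ distinct points. Then there is $N\le K$ such that
\begin{enumerate}
\item $m_\infty$-almost every fibre of $\pi_\infty$ has exactly $N$ points, and $\pi_\infty$ is almost finite to one;
\item $(X,T)$ has at most $N$ ergodic measures.
\end{enumerate}
If, for some $n\ge3$, there is no $AP_n$-tuple of $K+1$ distinct points, then the same holds with $\pi_{n-2}$ and $m_{n-2}$ in place of $\pi_\infty$ and $m_\infty$.}
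\medskip

Every $AP$-tuple is an IN-tuple, so a minimal system with $h_\infty\le\log K$ satisfies the hypothesis. So do many unbounded systems. For example, the minimal skew shift $(x,y)\mapsto(x+\alpha,y+x)$ is unbounded and satisfies it with $K=1$.

Here is the idea of the proofs. The arguments in \cite{FGJO,HLSY} place the times of an independence set one after another, which is impossible inside a progression. We instead keep the progression and change one of its target sets at a time. On a pro-nilsystem, the density of progressions through a given point is a continuous function of that point, even when the other target sets are only measurable. Hence a target set of positive measure may be replaced by any set in whose essential closure it lies. Furstenberg's multiple recurrence theorem starts the induction.

\subsection{Bounded minimal systems}\
\medskip

Let $(X,T)$ be minimal and suppose that $\pi=\pi_1:X\to X_{eq}$ is almost $N$ to one. Question 1 of \cite{HLSY} assumes $h_\infty(X,T)=\log N$ and asks three things:
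\begin{itemize}
\item Is $X$ an open $N$ to one extension of its maximal null factor?
\item Is $X$ uniquely ergodic?
\item Is $\pi$ {\em regular}, that is, does almost every fibre have $N$ points?
\end{itemize}
The last point follows from \cite{LXZ}. We answer all three by computing $h_\infty$ exactly.

For any minimal system, let $Y'$ be the closure, in the hyperspace $2^X$, of the set of fibres of $\pi$ over the continuity points of $z\mapsto\pi^{-1}(z)$. This is a minimal almost one to one extension of $X_{eq}$.

\medskip
\noindent{\bf Theorem E}: {\it Let $(X,T)$ be minimal.
\begin{enumerate}
\item Distinct points $x_1,\ldots,x_k$ form an IN-tuple of $X$ if and only if there is an IN-tuple $(A_1,\ldots,A_k)$ of $Y'$ with $x_i\in A_i$ for all $i$. Consequently
$$h_\infty(X,T)=\log\sup\big\{|A_1\cup\cdots\cup A_k|:\ k\ge1,\ (A_1,\ldots,A_k)\text{ an IN-tuple of }Y'\big\}.$$
\item Suppose that $\pi$ is almost $N$ to one. Then $h_\infty(X,T)=\log N$ if and only if $Y'$ is null. In that case $\pi$ is regular, and $X$ has a minimal almost one to one extension $X'$ which is an open $N$ to one extension of its maximal null factor $Y'$.
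\item There is a minimal system with $\pi$ almost two to one and $h_\infty=\log2$ which has two ergodic measures and is not a two to one extension of any factor lying above $X_{eq}$.
\end{enumerate}}
\medskip

Thus the proposed structure is correct after an almost one to one modification, and the modification cannot be dropped. Unique ergodicity fails. The example in (3) also attains the bound of Theorem D for $K=2$.

We leave two questions open.

\begin{ques}
Is the order $n-2$ in Theorem A optimal for $0$--$1$ subshifts?
\end{ques}

\begin{ques}
Does Theorem C hold, with $X_\infty$ in place of $X_{n-2}$, for progressions given by distinct integer polynomials vanishing at $0$?
\end{ques}

Section \ref{sec-pre} states the results we quote. Section \ref{sec-main} proves Theorems A, C and D and Corollary B. Section \ref{sec-bounded} proves Theorem E.

\section{Preliminaries}\label{sec-pre}

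\subsection{Nilsystems and characteristic factors}\
\medskip

An {\em $s$-step nilsystem} is a translation on $G/\Gamma$, where $G$ is an $s$-step nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup. For a minimal nilsystem we always take $G$ to be generated by its identity component and the translating element.

A {\em pro-nilsystem} is an inverse limit of a sequence of minimal nilsystems. It has {\em order $s$} if they are all $s$-step. A pro-nilsystem is minimal and uniquely ergodic. Its invariant measure $m$, the Haar measure, has full support. Every minimal system has a maximal pro-nilfactor $X_s$ of each order $s$, and $X_\infty$ is their inverse limit \cite{HKM,SY,DDMSY}.

For an ergodic system $(X,\mu,T)$ and bounded measurable functions $f_i$, put
$$\Lambda(f_0,\ldots,f_{n-1})=\lim_{L\to\infty}\frac1L\sum_{d=1}^L\int\prod_{i=0}^{n-1}f_i\circ T^{id}\,d\mu .$$

\begin{thm}\label{quoted}
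Let $(X,\mu,T)$ be ergodic and $n\ge3$.
\begin{enumerate}
\item \cite{HK,Z07} The limit $\Lambda$ exists. The Host--Kra factor $Z$ of order $n-2$ is measurably isomorphic to a pro-nilsystem of order $n-2$ (see also \cite{HKM}), and
$$\Lambda(f_0,\ldots,f_{n-1})=\Lambda\big(\E(f_0|Z),\ldots,\E(f_{n-1}|Z)\big).$$
\item \cite{DDMSY,HK18} If $X$ is a pro-nilsystem with its Haar measure, then its Host--Kra factor of order $s$ is the topological factor $X_s$.
\item \cite{F} If $\mu(C)>0$, then $\Lambda(1_C,\ldots,1_C)>0$.
\item \cite{Z05}, \cite[Section 5]{BHK} If $X=G/\Gamma$ is a minimal nilsystem, then
$$\Lambda(f_0\circ g,\ldots,f_{n-1}\circ g)=\Lambda(f_0,\ldots,f_{n-1})\quad\text{for all }g\in G.$$
\end{enumerate}
\end{thm}

Part (4) holds because $\Lambda$ is integration against the Haar measure of the Hall--Petresco nilmanifold, whose group contains the diagonal of $G^n$.

\subsection{The saturation theorem}\
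\medskip

A factor map of minimal systems is {\em almost one to one} if the points that are alone in their fibre are dense. It is {\em almost $N$ to one} if the fibres over a residual set have $N$ points. One finite fibre already makes the map almost $N$ to one for some $N$ \cite[Section 2]{HLSY}.

\begin{thm}\cite[Theorem A]{GHSWY}\label{saturation}
For every minimal system $(X,T)$ there is a commutative diagram of minimal systems
\[
\begin{CD}
X @<{\sigma}<< X^*\\
@VV{\pi_\infty}V @VV{\pi^*}V\\
X_\infty @<{\tau}<< Y^*
\end{CD}
\]
with $\sigma,\tau$ almost one to one and $\pi^*$ open, which has the following property. For each $k\in\N$ and all $x$ in a dense $G_\delta$ subset of $X^*$, the set
$$L_x=\overline{\{(T^dx,T^{2d}x,\ldots,T^{kd}x):d\in\Z\}}$$
is a union of fibres of $\pi^*\times\cdots\times\pi^*$.
\end{thm}

By \cite{FW}, the points $x$ for which $(x,\ldots,x)$ is forward recurrent under $T\times T^2\times\cdots\times T^k$ also form a residual set. For these points, the terms with $d\ge1$ are already dense in $L_x$.

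\subsection{Independence and sequence entropy}\
\medskip

A finite set $J\subseteq\Z$ is an {\em independence set} for $(U_1,\ldots,U_k)$ if $\bigcap_{t\in J}T^{-t}U_{w(t)}\ne\emptyset$ for every $w:J\to\{1,\ldots,k\}$. A tuple $(x_1,\ldots,x_k)$, possibly with repeated entries, is an {\em IN-tuple} if every tuple of neighbourhoods has arbitrarily large independence sets. In a minimal system every constant tuple is an IN-tuple.

\begin{thm}\label{IN}
\begin{enumerate}
\item \cite{HY,KL} For a minimal system, $e^{h_\infty}$ is the supremum of the numbers of distinct entries in IN-tuples.
\item \cite{KL} A factor map sends the set of IN-tuples of length $k$ onto the set of IN-tuples of length $k$.
\item \cite{Go} If all fibres of a factor map $X\to Y$ have at most $N$ points, then $h_\infty(X,T)\le h_\infty(Y,T)+\log N$.
\item \cite[Theorem 8]{Au}, see also \cite[Section 2]{LXZ}. Let $X$ be minimal, and let $U_1,\ldots,U_l$ be open sets meeting a common fibre of $X\to X_{eq}$. For every non-empty open set $W$ there is $t\in\Z$ with $T^tW\cap U_j\ne\emptyset$ for all $j$.
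\end{enumerate}
\end{thm}

\section{Progressions and ergodic measures}\label{sec-main}

\subsection{The key proposition}\
\medskip

In this subsection $(Z,T)$ is a pro-nilsystem with Haar measure $m$, and $n\ge3$. Continuity of dual functions along cubes is a main tool in \cite{HKM}. We need the following counterpart for progressions.

\begin{lem}\label{dual}
Fix $0\le i<n$ and Borel functions $f_j:Z\to[0,1]$, $j\ne i$. There is a continuous function $D\ge0$ on $Z$ such that
$$\Lambda(f_0,\ldots,f_{n-1})=\int f_i\,D\,dm$$
for every bounded Borel function $f_i$.
\end{lem}

\begin{proof}
Write $f=(f_j)_{j\ne i}$. The functional $f_i\mapsto\Lambda(f_0,\ldots,f_{n-1})$ is positive and bounded by $\|f_i\|_1$. It is therefore given by a function $D_f\in L^\infty(m)$ with $0\le D_f\le1$. We must show that $D_f$ has a continuous version.

\medskip
\noindent{\bf Step 1: An $L^1$--$L^\infty$ estimate.}
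For $a\ne0$, let $\mathcal I_a$ be the $\sigma$-algebra of $T^a$-invariant sets, and let $v\ge0$ be bounded. The function $\sum_{l=0}^{|a|-1}\E(v|\mathcal I_a)\circ T^l$ is $T$-invariant, so it equals $|a|\,\|v\|_1$. Hence $\E(v|\mathcal I_a)\le|a|\,\|v\|_1$. For bounded $u\ge0$ and $j\neq i$, the mean ergodic theorem gives
$$\lim_{L\to\infty}\frac1L\sum_{d=1}^L\int u\circ T^{id}\cdot v\circ T^{jd}\,dm=\int u\,\E(v|\mathcal I_{j-i})\,dm\le n\|u\|_1\|v\|_1 .$$
Let $f'$ be a second tuple of functions with values in $[0,1]$. Replace $f_j$ by $f_j'$ one index at a time, and apply the estimate with $u=|f_i|$ and $v=|f_j-f_j'|$. This yields
\begin{equation}\label{L1}
\|D_f-D_{f'}\|_\infty\le n\sum_{j\ne i}\|f_j-f'_j\|_1 .
\end{equation}

\noindent{\bf Step 2: Nilsystems.}
Suppose $Z=G/\Gamma$. Theorem \ref{quoted}(4) and the $G$-invariance of $m$ give $D_f\circ g=D_{f\circ g}$ almost everywhere, for each $g\in G$. By \eqref{L1},
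$$\|D_f\circ g-D_f\|_\infty\le n\sum_{j\ne i}\|f_j\circ g-f_j\|_1\longrightarrow0\qquad(g\to e).$$
So $D_f$ is the limit in $L^\infty$ of the functions $z\mapsto\int_G D_f(gz)\varphi(g)\,dg$, as $\varphi\in C_c(G)$ runs through an approximate identity. These functions are continuous: at $z=h\Gamma$ the value is $\int_G D_f(g\Gamma)\varphi(gh^{-1})\,dg$. Since $m$ has full support, they converge uniformly. Thus $D_f$ has a continuous version.

\medskip
\noindent{\bf Step 3: Inverse limits.}
Suppose that all $f_j$, $j\neq i$, are lifted from one nilsystem $Z'$ of the inverse sequence. Then $\Lambda$ does not change when $f_i$ is replaced by $\E(f_i|Z')$. So $D_f$ is the lift of the corresponding function on $Z'$, which is continuous by Step 2. In general, the conditional expectations of $f_j$ on these nilsystems converge to $f_j$ in $L^1$. By \eqref{L1}, $D_f$ is then a uniform limit of continuous functions.
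\end{proof}

For a Borel function $f:Z\to[0,1]$, let $S(f)$ be the support of the measure $f\,dm$.

\begin{prop}\label{key}
Let $f_0,\ldots,f_{n-1}:Z\to[0,1]$ be Borel functions with $m\big(\bigcap_iS(f_i)\big)>0$. Then $\Lambda(f_0,\ldots,f_{n-1})>0$.
\end{prop}

\begin{proof}
Put $C=\bigcap_iS(f_i)$ and
$$\Lambda_i=\Lambda(f_0,\ldots,f_{i-1},1_C,\ldots,1_C),\qquad0\le i\le n.$$
By Theorem \ref{quoted}(3), $\Lambda_0>0$.

Assume that $\Lambda_i>0$ for some $i<n$. The expressions $\Lambda_i$ and $\Lambda_{i+1}$ differ only in the entry with index $i$. By Lemma \ref{dual} there is a continuous $D\ge0$ with
$$\Lambda_i=\int1_C\,D\,dm,\qquad\Lambda_{i+1}=\int f_i\,D\,dm .$$
Hence $D(z)>0$ for some $z\in C$, and so $D>0$ on an open set $O\ni z$. As $z\in S(f_i)$, we have $\int_Of_i\,dm>0$. Therefore $\Lambda_{i+1}>0$. By induction, $\Lambda_n>0$.
\end{proof}

\subsection{Proofs of Theorem A and Corollary B}\
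\medskip

\begin{lem}\label{coding}
Let $M$ be the regular coding of a pro-nilsystem $Z$ by sets $(F_a)_{a\in\Sigma}$, and let $c$ be the almost everywhere defined itinerary map. Then $M$ is minimal, and $c_*m$ is its only invariant probability measure.
\end{lem}

\begin{proof}
The set $O_a=Z\setminus\bigcup_{b\ne a}F_b$ is open, lies in $F_a$, and has the same measure as $F_a$. For a word $u$ put
$$O_u=\bigcap_lT^{-l}O_{u_l},\qquad F_u=\bigcap_lT^{-l}F_{u_l}.$$
Then $m(O_u)=m(F_u)=c_*m([u])$.

Let $y\in M$. By compactness there is $z\in Z$ with $T^kz\in F_{y_k}$ for all $k$. It follows that
$$1_{O_u}(T^kz)\le1_{[u]}(T^ky)\le1_{F_u}(T^kz).$$
The point $z$ is generic for $m$, the set $O_u$ is open, and $F_u$ is closed. So $u$ has frequency $m(O_u)$ in $y$. Thus every point of $M$ is generic for $c_*m$, which proves unique ergodicity.

If $u$ occurs in $M$, it occurs in an itinerary. Then $O_u\ne\emptyset$, so $m(O_u)>0$, and $u$ occurs in every $y\in M$. Hence $M$ is minimal.
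\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\mu$ be an ergodic measure of $X$, and let $\phi:X\to Z$ be the measurable map to its Host--Kra factor of order $n-2$, realised as a pro-nilsystem. Put $f_a=\E(1_{[a]}|Z)$ and $F_a=S(f_a)$.

Suppose that $m(F_a\cap F_b)>0$ for some $a\ne b$. For every $w\in\{a,b\}^n$, Theorem \ref{quoted}(1) and Proposition \ref{key} give
$$\Lambda(1_{[w_0]},\ldots,1_{[w_{n-1}]})=\Lambda(f_{w_0},\ldots,f_{w_{n-1}})>0 .$$
So every such $w$ occurs arithmetically, contrary to the hypothesis. Thus the sets $F_a$ have pairwise null intersections.

We have $\sum_af_a=1$, and $f_a=0$ almost everywhere outside $F_a$. Hence the closed set $\bigcup_aF_a$ has full measure and equals $Z$, and $f_a=1_{F_a}$ almost everywhere. Consequently $[a]=\phi^{-1}(F_a)$ modulo $\mu$. This means that $\mu$-almost every $x$ is the itinerary of $\phi(x)$, so $\mu=c_*m$. By Lemma \ref{coding}, the support of $\mu$ is the regular coding defined by the sets $F_a$, and it is minimal and uniquely ergodic.

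If $X$ is minimal, this support is $X$.
\end{proof}

\begin{proof}[Proof of Corollary B]
Let $X$ be the orbit closure of $1_A$. If (1) fails, some word does not occur arithmetically in $X$. After extending it, we may assume that its length is at least $3$. Since $A$ has positive upper Banach density, $X$ has an ergodic measure $\mu$ with $\mu([1])>0$. By Theorem A, the support of $\mu$ is a regular coding as in (2). It is minimal and contains the letter $1$, so $1$ occurs in it with bounded gaps. Hence $A$ is piecewise syndetic.
\end{proof}

\subsection{Proofs of Theorems C and D}\
\medskip

\begin{proof}[Proof of Theorem C]
We use the diagram of Theorem \ref{saturation}. Let $\rho:X_\infty\to X_{n-2}$ be the natural factor map.

\medskip
\noindent{\bf Step 1: Open sets in $X_\infty$.}
Put
$$W_i=\pi^*(\sigma^{-1}U_i),\qquad V_i=X_\infty\setminus\tau(Y^*\setminus W_i).$$
Both sets are open, and $\tau^{-1}V_i\subseteq W_i$. The points $y$ with $\tau^{-1}(\tau y)=\{y\}$ are dense in $W_i$, and each of them satisfies $\tau y\in V_i$. Hence
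$$\pi_\infty(U_i)=\tau(W_i)\subseteq\overline{V_i}.$$

\noindent{\bf Step 2: A progression in $X_\infty$.}
Let $f_i=\E(1_{V_i}|X_{n-2})$. If an open set $O\subseteq X_{n-2}$ meets $\pi_{n-2}(U_i)$, then $\rho^{-1}O$ meets $\overline{V_i}$, and therefore meets $V_i$. So
$$\int_Of_i\,dm_{n-2}=m_\infty(V_i\cap\rho^{-1}O)>0.$$
This shows that $\pi_{n-2}(U_i)\subseteq S(f_i)$. By Proposition \ref{key} and Theorem \ref{quoted}(1),(2),
$$\Lambda(1_{V_0},\ldots,1_{V_{n-1}})=\Lambda(f_0,\ldots,f_{n-1})>0 .$$
Thus $\bigcap_iT^{-ir}V_i\ne\emptyset$ for some $r\ge1$. Consequently the open set $W=\bigcap_iT^{-ir}W_i$ is non-empty.

\medskip
\noindent{\bf Step 3: Lifting the progression.}
Since $W\subseteq W_0$, the open set $\sigma^{-1}U_0\cap(\pi^*)^{-1}W$ is non-empty. Choose $x$ in it which satisfies Theorem \ref{saturation} with $k=n-1$, and for which the terms with $d\ge1$ are dense in $L_x$.

For $1\le i<n$ we have $\pi^*(T^{ir}x)\in W_i$. So there is $x_i\in\sigma^{-1}U_i$ with $\pi^*(x_i)=\pi^*(T^{ir}x)$. By saturation, $(x_1,\ldots,x_{n-1})\in L_x$. Hence there is $d\ge1$ with $T^{id}x\in\sigma^{-1}U_i$ for $1\le i<n$. The point $\sigma(x)$ lies in $\bigcap_{i=0}^{n-1}T^{-id}U_i$.
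\end{proof}

\begin{proof}[Proof of Theorem D]
Let $s=\infty$ in the first case and $s=n-2$ in the second. Fix a countable base of $X$. Call a tuple $(U_1,\ldots,U_{K+1})$ of basic open sets {\em bad} if there is a word $w$ with
$$\bigcap_iT^{-id}U_{w_i}=\emptyset\quad\text{for all }d\ge1.$$
In the second case we require $w$ to have length $n$. In the first case we may assume that its length $n$ is at least $3$.

For a bad tuple, Theorem C shows that $\bigcap_a\pi_{n-2}(U_a)$ is null. Since $\pi_{n-2}$ factors through $\pi_s$, the set $\bigcap_a\pi_s(U_a)$ is null as well. Let $B\subseteq X_s$ be the union of these countably many null sets. By hypothesis, any $K+1$ distinct points have a bad tuple of basic neighbourhoods. They therefore cannot lie in a common fibre over a point outside $B$. So almost every fibre of $\pi_s$ has at most $K$ points.

The function $z\mapsto|\pi_s^{-1}(z)|$ is invariant. It is Borel, because each set $\{z:|\pi_s^{-1}(z)|\ge k\}$ is $\sigma$-compact. By ergodicity it equals a constant $N\le K$ almost everywhere. In particular some fibre is finite, which proves (1).

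Let $\mu_1,\ldots,\mu_l$ be distinct ergodic measures, and choose disjoint Borel sets $B_j$ with $\mu_j(B_j)=1$. Each $\mu_j$ projects to $m_s$. Disintegrating over $m_s$, we find that almost every fibre meets every $B_j$. Hence $l\le N$, which proves (2).
\end{proof}

\begin{rem}\label{sharp}
(1) Let $n\ge4$ and $s=n-2$. On $X=\T^s$ consider the minimal map
$$T(x_1,\ldots,x_s)=(x_1+\alpha,\,x_2+x_1,\ldots,\,x_s+x_{s-1}),\qquad\alpha\text{ irrational}.$$
The last coordinates $y_i$ of the points $T^{id}x$ satisfy $\sum_{i=0}^{n-1}(-1)^i\binom{n-1}{i}y_i=0$. Take $U_i=\{\|x_s\|<2^{-n-1}\}$ for $i<n-1$, and $U_{n-1}=\{\|x_s\|>1/4\}$. No progression visits these sets in order, although each of them maps onto $X_{n-3}=\T^{s-1}$.

(2) In a Sturmian system, take clopen sets $U$ and $U'$ lying over the arcs $[0,\varepsilon]$ and $[-\varepsilon,0]$, with $0<\varepsilon<1/4$. Their images intersect, but $U\cap T^{-d}U'\cap T^{-2d}U=\emptyset$ for all $d\ge1$.
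\end{rem}

\section{The sequence entropy of a minimal system}\label{sec-bounded}

In this section $(X,T)$ is minimal and $\pi:X\to Z=X_{eq}$.

\subsection{Reduction to the rotation}\
\medskip

\begin{lem}\label{reduce}
Let $U_1,\ldots,U_k\subseteq X$ be open, with $k\ge2$ and $U_1\cap U_2=\emptyset$. Suppose that $t_1,\ldots,t_n$ are integers, not necessarily distinct, such that
$$V_w:=\bigcap_{i=1}^nT^{-t_i}\Int\pi(U_{w_i})\ne\emptyset\quad\text{for all }w\in\{1,\ldots,k\}^n.$$
Then $(U_1,\ldots,U_k)$ has an independence set of cardinality $n$.
\end{lem}

\begin{proof}
Put $O^0_w=\pi^{-1}V_w$. We choose integers $r_1,\ldots,r_n$ inductively so that the open sets
$$O^i_w=O_w^{i-1}\cap T^{-r_i}U_{w_i}$$
are non-empty for all $w$.

Suppose that the sets $O_w^{i-1}$ are non-empty, and fix $x\in X$. By minimality there are integers $s_w$ and an open set $W\ni x$ with $T^{s_w}W\subseteq O_w^{i-1}$ for all $w$. Since $\pi(T^{s_w}x)\in V_w$, we have $\pi(T^{t_i+s_w}x)\in\pi(U_{w_i})$. So all the open sets $T^{-s_w}U_{w_i}$ meet the fibre over $\pi(T^{t_i}x)$. By Theorem \ref{IN}(4) there is $r_i$ with
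$$T^{r_i}W\cap T^{-s_w}U_{w_i}\ne\emptyset\quad\text{for all }w.$$
Then $T^{s_w}W$ meets $T^{-r_i}U_{w_i}$, so $O^i_w\ne\emptyset$.

At the end, $\bigcap_iT^{-r_i}U_{w_i}\ne\emptyset$ for all $w$. As $U_1\cap U_2=\emptyset$, the integers $r_i$ are distinct.
\end{proof}

\subsection{Proof of Theorem E(1) and (2)}\
\medskip

We recall Veech's hyperspace construction, in the form used in \cite[Sections 2 and 3]{HLSY}; see also \cite[Chapter VI]{Vr}. Let $Z_c$ be the invariant residual set of continuity points of $z\mapsto\pi^{-1}(z)$. Put
$$Y'=\overline{\{\pi^{-1}(z):z\in Z_c\}},\qquad X'=\{(x,A):x\in A\in Y'\}.$$
Both systems are minimal. The natural maps $\tau':Y'\to Z$ and $\sigma':X'\to X$ are almost one to one, and $\pi':X'\to Y'$ is open. In particular $Z$ is also the maximal equicontinuous factor of $X'$ and of $Y'$. If $\pi$ is almost $N$ to one, every $A\in Y'$ has exactly $N$ points.

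\begin{proof}[Proof of (1)]
By Theorem \ref{IN}(2), an IN-tuple of $X$ lifts to an IN-tuple $((x_i,A_i))_{i\le k}$ of $X'$, and then $(A_1,\ldots,A_k)$ is an IN-tuple of $Y'$.

Conversely, let $(A_1,\ldots,A_k)$ be an IN-tuple, and let $x_a\in A_a$ be distinct points. We may assume $k\ge2$. Take disjoint open sets $U_a\ni x_a$. The set $\widehat U_a=\{A\in Y':A\cap U_a\ne\emptyset\}$ is an open neighbourhood of $A_a$. Let $\{t_1,\ldots,t_n\}$ be an independence set for $(\widehat U_1,\ldots,\widehat U_k)$.

For each word $w$, the non-empty open set $\bigcap_iT^{-t_i}\widehat U_{w_i}$ contains $\pi^{-1}(z)$ for some $z\in Z_c$. The fibre over $T^{t_i}z$ meets $U_{w_i}$. Since $T^{t_i}z\in Z_c$, so do the fibres over all nearby points. Thus $T^{t_i}z\in\Int\pi(U_{w_i})$ for all $i$. By Lemma \ref{reduce}, $(U_1,\ldots,U_k)$ has an independence set of cardinality $n$. As $n$ can be arbitrarily large, $(x_1,\ldots,x_k)$ is an IN-tuple.

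Deleting or repeating entries of an IN-tuple gives an IN-tuple. So any finitely many distinct points of $A_1\cup\cdots\cup A_k$ form an IN-tuple of $X$. The formula now follows from Theorem \ref{IN}(1).
\end{proof}

\begin{proof}[Proof of (2)]
All elements of $Y'$ have $N$ points, so the union of two distinct ones has more than $N$ points. By (1), $h_\infty(X,T)=\log N$ if and only if all IN-pairs of $Y'$ are diagonal. This says that $Y'$ is null.

Assume that this is so. A null system is tame, so by \cite{FGJO} the set $\tau'^{-1}(z)$ is a single point for almost every $z$. Since $\sigma'$ is onto, $\pi^{-1}(z)$ is the union of the sets $A\in\tau'^{-1}(z)$. Hence $\pi$ is regular.

The map $\pi'$ is open and $N$ to one. It remains to show that $Y'$ is the maximal null factor of $X'$. Let $U_1,U_2\subseteq X'$ be disjoint open neighbourhoods of two distinct points in one fibre of $\pi'$. The set $\pi'(U_1)\cap\pi'(U_2)$ is open and non-empty, so it contains $\tau'^{-1}(V)$ for some non-empty open $V\subseteq Z$. Apply Lemma \ref{reduce} to $X'$ with $t_1=\cdots=t_n=0$. It shows that the two points form an IN-pair. By Theorem \ref{IN}(2), every factor map from $X'$ onto a null system identifies them. Every such map therefore factors through $\pi'$.
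\end{proof}

\subsection{Proof of Theorem E(3)}\
\medskip

We modify Veech's two-point extension of a rotation \cite{V}.

\medskip
\noindent{\bf Step 1: The cocycle.}
Let $q_j=2^{j!}$ and $\alpha=\sum_j1/q_j$, and let $\theta_j$ be the fractional part of $q_j\alpha$. Then $\sum_jq_j\theta_j<\infty$.

A half-open arc of length $2\theta_j$ is the disjoint union of an arc $I$ and of $I+q_j\alpha$. Modulo $2$, its indicator is the coboundary of $\sum_{l=1}^{q_j}1_{I+l\alpha}$, a function supported on a set of measure at most $q_j\theta_j$. Lay such arcs end to end, starting at $0$, for $j$ in an infinite set of large indices. They fill an arc $[0,\beta)$. By the Borel--Cantelli lemma,
$$\varphi=1_{[0,\beta)}:\T\to\Z/2\Z$$
is a measurable coboundary. Uncountably many $\beta$ arise in this way, so we may take $\beta$ outside the orbit of $0$.

Fix $\gamma$ outside the orbits of $0$ and $\beta$. Let $Y_0$ be the circle in which each point $z$ of these three orbits is split into $z^-$ and $z^+$. The rotation lifts to a minimal homeomorphism $T$ of $Y_0$, and $\varphi$ becomes continuous. The system $Y_0$ is null, because $n$ translates of a fixed clopen partition cut it into $O(n)$ arcs. Put
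$$X_0=Y_0\times\Z/2\Z,\qquad T(y,i)=(Ty,\,i+\varphi(y)).$$

\noindent{\bf Step 2: Properties of $X_0$.}
Suppose that $X_0$ is not minimal. Then a minimal subset is the graph of a continuous function $\psi:Y_0\to\Z/2\Z$, and $\varphi=\psi\circ T-\psi$. For continuous $g:Y_0\to\Z/2\Z$, the finite sum
$$J(g)=\sum_{k\in\Z}\big(g((k\alpha)^+)-g((k\alpha)^-)\big)$$
satisfies $J(g\circ T)=J(g)$. This would give $J(\varphi)=0$, whereas $J(\varphi)=1$. So $X_0$ is minimal.

Since $\varphi$ is a measurable coboundary, $X_0$ has two ergodic measures, each isomorphic to the rotation. Every continuous eigenvalue of $X_0$ is therefore an eigenvalue of the rotation, and the maximal equicontinuous factor of $X_0$ is $\T$. By Theorem \ref{IN}(3), $h_\infty(X_0,T)\le\log2$.

\medskip
\noindent{\bf Step 3: Collapsing one pair of orbits.}
Let $p^\pm=(\gamma^\pm,0)$. The function $\varphi$ has no jump on the orbit of $\gamma$, so $T^kp^+$ and $T^kp^-$ have the same second coordinate for every $k$. Their distance tends to $0$ as $|k|\to\infty$. Identifying $T^kp^+$ with $T^kp^-$ for all $k$ thus defines a closed invariant equivalence relation. Let $X$ be the quotient.

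The system $X$ is minimal and lies between $X_0$ and $\T$. Hence $X_{eq}=\T$, and $\pi$ is almost two to one. We have $h_\infty(X,T)\le\log2$ because $X$ is a factor of $X_0$, and equality holds by Theorem E(1). The quotient map is injective outside a countable set, so the two non-atomic ergodic measures of $X_0$ remain distinct on $X$.

Finally, the fibre of $X$ over $\gamma$ has exactly three points. If $X$ were a two to one extension of a factor lying above $X_{eq}$, every finite fibre over $X_{eq}$ would have even cardinality. So no such factor exists. \qed

\end{document}
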